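\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\dN}{\dot{\mathcal N}}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\So}{\mathring S^{1}}
\newcommand{\Str}{\mathrm{Str}^{1}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pfstep}[1]{\par\vspace{.5em}\noindent{\bf #1.} }

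\begin{document}

\title[]{Sharp a priori bounds for the $(4+1)$-dimensional Maxwell-Klein-Gordon equation at the energy concentration scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a solution of the massless Maxwell-Klein-Gordon equation on $\R^{1+4}$ in the global Coulomb gauge. Suppose that its energy is at most $E$, and that initially no ball of radius $r$ carries more energy than $\delta\le E$. We show that the largest possible value of its $S^1$ norm on $[-r,r]$ is comparable to $E^{1/2}+E+\delta^{1/8}E^{11/8}$. The constants depend only on an upper bound for $\delta$, which need not be small. This settles a conjecture of Oh and Tataru, who expected the bound $E^{1/2}+E$ for a threshold $\delta\approx E^{-2}$. At that threshold the true growth is $E^{9/8}$, but the conjectured bound holds for every part of the norm except the high modulation term. For the Strichartz norms it holds at every fixed threshold.
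\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
We work on Minkowski space $\R^{1+4}$, with coordinates $(t=x^0,x^1,\dots,x^4)$ and signature $(-,+,+,+,+)$. We ask how large a finite energy solution of the Maxwell-Klein-Gordon system can be on the time scale at which its energy is not concentrated. Section~\ref{ss:system} sets up the problem, and Section~\ref{ss:main} contains the results.

\subsection{The Maxwell-Klein-Gordon system on $\R^{1+4}$}\label{ss:system}
The unknowns are a real 1-form $A$ and a complex function $\phi$. With $\D_\mu=\partial_\mu+iA_\mu$, $F=\ud A$ and $\Box_A=\D^\mu\D_\mu$, the equations are
\begin{equation}\tag{MKG}\label{MKG}
\partial^\mu F_{\nu\mu}=\Im(\phi\overline{\D_\nu\phi}),\qquad \Box_A\phi=0 .
\end{equation}
They are invariant under gauge transformations $(A,\phi)\mapsto(A-\ud\chi,e^{i\chi}\phi)$. We impose the \emph{global Coulomb gauge} $\partial^jA_j=0$, where roman indices run over $1,\dots,4$.

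The initial data $(a,e,f,g)$ are the values of $(A_j,F_{0j},\phi,\D_t\phi)$ at $t=0$. They satisfy the Gauss equation $\partial^je_j=\Im(f\bar g)$ and are taken in $\mathcal H^1=\dot H^1\times L^2\times\dot H^1\times L^2$. The energy in a set $O\subseteq\R^4$ is
\[
\cE_O=\int_O h^2\,\ud x,\qquad h^2=\frac12\sum_{\mu<\nu}|F_{\mu\nu}|^2+\frac12\sum_\mu|\D_\mu\phi|^2 .
\]
The total energy is conserved, and it is invariant under the scaling $(A,\phi)\mapsto \ell^{-1}(A,\phi)(t/\ell,x/\ell)$ of the equations.

Every Coulomb data set in $\mathcal H^1$ has a unique global Coulomb solution which is a limit of smooth ones \cite{OT3}; see also \cite{KL}. This is the solution meant below. Its size is measured by the norms $Y^1$ for $A_0$ and $S^1$ for $A_x=(A_1,\dots,A_4)$ and $\phi$, introduced in \cite{KST}. The $S^1$ norm is a sum of two terms. The first, which we call $\So$, collects the energy, Strichartz, $X^{s,b}$ and null frame norms. The second is the high modulation norm $\nrm{\Box u}_{L^2_t\dot H^{-1/2}_x}$.

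\subsection{Main results and ideas}\label{ss:main}
We consider Coulomb data such that
\begin{equation}\label{H}
\cE_{\R^4}[a,e,f,g]\le E,\qquad \sup_{x\in\R^4}\cE_{B_r(x)}[a,e,f,g]\le\delta .
\end{equation}
There is no loss in assuming $0<\delta\le E$.

The local well-posedness theorem of Oh and Tataru \cite[Theorem 6.1]{OT1} treats a specific threshold $\delta=\delta_0(E)$, of size $E^{-2}$ for large $E$. It constructs the solution on $[-r_c,r_c]$, where the \emph{energy concentration scale} $r_c$ is the supremum of the radii at which all balls have energy below $\delta_0$. Their proof bounds the $Y^1$ and $S^1$ norms by $C_E(r_0/r_c)^4$. Here $C_E$ is polynomial in $E$, and $r_0$ is comparable to the radius of a ball outside which the energy is below $\delta_0$. In \cite[Remark 6.19]{OT1} they conjecture that the factor $(r_0/r_c)^4$ is unnecessary and that
\begin{equation}\label{conj}
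C_E\approx E^{1/2}+E ,
\end{equation}
which matches the bound for the data in $\mathcal H^1$. The global bound $K(E)$ of Krieger and L\"uhrmann \cite{KL} removes the factor, but it comes from a compactness argument and gives no rate. Our main theorem finds the optimal bound, and it allows thresholds which are neither small nor tied to $E$.

\begin{theorem}[Sharp bound at the concentration scale, simple version]\label{t:simple}
Let $0<\delta\le E$.
\begin{enumerate}
\item Let $\bar\delta$ be any number with $\delta\le\bar\delta$. The solution with Coulomb data satisfying \eqref{H} obeys
\begin{equation}\label{main}
\nrm{A_0}_{Y^1[-r,r]}+\nrm{(A_x,\phi)}_{S^1[-r,r]}\le C(\bar\delta)\big(E^{1/2}+E+\delta^{1/8}E^{11/8}\big).
\end{equation}
\item There are $r>0$ and smooth, spherically symmetric Coulomb data satisfying \eqref{H} for which the left side of \eqref{main} is at least $c\,(E^{1/2}+E+\delta^{1/8}E^{11/8})$, where $c>0$ is an absolute constant.
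\end{enumerate}
\end{theorem}

The complete version, Theorem~\ref{t:full}, also gives the exact order of the $\So$ norm and of the Strichartz norms. It has the following consequence.

\begin{corollary}[The conjecture of Oh and Tataru]\label{c:conj}
Fix $\bar\delta$, and let $E\to\infty$ with $\delta\le\bar\delta$. The conjectured bound $O(E^{1/2}+E)$ on $[-r,r]$ holds for all data satisfying \eqref{H}
\begin{enumerate}
\item in the $Y^1$ norm and the Strichartz norms, without further restriction on $\delta$;
\item in the $\So$ norm if and only if $\delta=O(E^{-1})$;
\item in the $S^1$ norm if and only if $\delta=O(E^{-3})$.
\end{enumerate}
In particular, on $[-r_c,r_c]$ the conjecture \eqref{conj} is true in $\So$ and false in $S^1$, where the optimal bound is $E^{9/8}$.
\end{corollary}

For a fixed threshold, the optimal rates in (1), (2), (3) are $E$, $E^{9/8}$ and $E^{11/8}$. The corresponding time interval is longer than that of \cite{OT1} by a factor $\gtrsim E^{1/2}$, because a ball of radius $Lr_c$ is covered by $O(L^4)$ balls of radius $r_c$.

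The exponents come from the large scale parts of $A$ and $\phi$. When $r=1$ these may have amplitude $\lambda=(\delta E)^{1/4}$ although the local energy is only $\delta$. A potential $A_0$ of this size rotates the phase of $\phi$ at almost no cost in energy, and $\Box\phi$ then contains the cubic term $A_0^2\phi$. The lower bounds realize this effect inside a charged spherical shell.

For the upper bounds we rescale so that this amplitude is at most a small constant. The time interval then consists of $O(1+\lambda)$ unit steps. As in \cite{OT1}, we describe the solution on each step by local Coulomb solutions, related to it by harmonic gauge transformations. There are now infinitely many of these, and two new ingredients are needed to sum them.
\begin{itemize}
\item The local norms of $\phi$ are not square summable. We therefore show that each local solution differs from a \emph{constant} solution by at most the square root of the local energy (Proposition~\ref{p:models}).
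\item The null frame norms in $S^1$ are atomic, so they do not visibly allow square summation in space. Also, the scalar field is not a perturbation of a free wave. We collect the local solutions into $O(1+E)$ groups of bounded total energy, each of which solves a \emph{single} linear magnetic wave equation (Proposition~\ref{p:sum}).
\end{itemize}

\begin{remark}
The lower bound holds for all $\delta\le E$. The choice $\delta=E$ shows that the global bound of \cite{KL} must satisfy $K(E)\gtrsim E^{3/2}$. We do not determine how $C(\bar\delta)$ grows as $\bar\delta\to\infty$, and so we do not obtain the optimal global bound.
\end{remark}

\subsection{Other works on the Maxwell-Klein-Gordon equations}
Finite energy global well-posedness on $\R^{1+3}$ is due to Klainerman and Machedon \cite{KM}. Almost optimal local results were proved by Machedon and Sterbenz \cite{MS} on $\R^{1+3}$ and by Selberg \cite{Se} on $\R^{1+4}$. The trilinear cancellation found in \cite{MS} underlies the estimate \eqref{diff2} used below.

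At critical regularity, Rodnianski and Tao \cite{RT} treated small data in dimensions $6+1$ and higher. They introduced the idea of keeping the free part of $A$ in the linear operator. Krieger, Sterbenz and Tataru \cite{KST} reached the energy critical dimension. Large data were handled by Oh and Tataru \cite{OT1,OT2,OT3} and, independently, by Krieger and L\"uhrmann \cite{KL}. Localization and patching methods for the Yang-Mills equation are developed in \cite{OTYM}.

\subsection{The structure of the paper}
Section~\ref{s:pre} lists the known results that we use. Section~\ref{s:fixed} contains fixed time estimates, and Section~\ref{s:models} constructs the local solutions. In Section~\ref{s:upper} we state the complete theorem and prove the upper bounds, assuming two lemmas on function spaces. Section~\ref{s:lower} gives the lower bounds, and Section~\ref{s:lemmas} proves the two lemmas.

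\section{Preliminaries}\label{s:pre}

\subsection{Notation and conventions}
We write $\nabla=\nabla_{t,x}$, $\Box=-\partial_t^2+\Delta$ and $L^qL^p=L^q_tL^p_x$. We set $u[t]=(u,\partial_tu)(t)$, and $\nrm{u[t]}$ is its norm in $\dot H^1\times L^2$. The operators $P_k$ and $Q_j$ are the usual smooth projections to $|\xi|\approx2^k$ and $||\tau|-|\xi||\approx2^j$, and $\cP$ is the Leray projection. In Sections~\ref{s:fixed}--\ref{s:upper} and \ref{s:lemmas}, implicit constants may depend on $\bar\delta$ unless they are called absolute.

For a Coulomb 1-form $A$ we have
\begin{equation}\label{boxA}
\Box_Au=\Box u+2iA^\mu\partial_\mu u-i(\partial_tA_0)u-A^\mu A_\mu u .
\end{equation}
The current is $J=-\Im(\phi\overline{\D\phi})=-\Im(\phi\,\ud\bar\phi)+|\phi|^2A$. A Coulomb solution satisfies
\begin{gather}
\Box A_x=\cP J_x,\qquad \Delta A_0=J_0,\qquad \Delta\partial_tA_0=\partial^jJ_j,\label{maxwell}\\
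\Box\phi=-2iA^\mu\D_\mu\phi+i(\partial_tA_0)\phi-A^\mu A_\mu\phi .\label{boxphi}
\end{gather}
A \emph{free Coulomb wave} is a 1-form $V$ with $V_0=0$, $\partial^jV_j=0$ and $\Box V=0$. For such $V$, the pair $(V,0)$ solves \eqref{MKG}.

\subsection{Function spaces}
Let $\nrm v_S^2=\sum_k\nrm{P_kv}_{S_k}^2$, with $S_k$ as in \cite[Section 3]{KST} and \cite[Section 7.1]{OT1}. The norms of \cite{OT1} are
\[
\nrm u_{S^1}=\nrm{\nabla u}_S+\nrm{\Box u}_{L^2\dot H^{-1/2}},\qquad
\nrm u_{Y^1}=\nrm{\nabla u}_{L^\infty L^2}+\nrm{\nabla u}_{L^2\dot H^{1/2}} .
\]
In \cite{KST} the last term of $S^1$ has an $\ell^1$ dyadic summation; as noted in \cite{OT2}, the results quoted below hold with either convention. From the definition of $S$ we need only
\begin{equation}\label{Semb}
\nrm v_{L^\infty L^2}+\nrm v_{L^2\dot B^{-5/6}_{6,2}}+\sup_{j,k}2^{j/2}\nrm{Q_jP_kv}_{L^2L^2}\lesssim\nrm v_S .
\end{equation}
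Source terms are measured in the space $N$, given by
\[
\nrm G_N^2=\sum_k\nrm{P_kG}_{N_*}^2,\qquad N_*=L^1L^2+X_1^{0,-1/2},\qquad \nrm G_{X_1^{0,-1/2}}=\sum_j2^{-j/2}\nrm{Q_jG}_{L^2L^2}.
\]
Note that $L^1L^2\subseteq N$.

For an interval $I$, the spaces $S^1[I]$, $Y^1[I]$ and $N[I]$ are defined by restriction. We also put
\begin{gather*}
\nrm u_{\So[I]}=\nrm{1_I\nabla u}_S,\qquad
\nrm u_{\Str[I]}=\nrm{\nabla u}_{L^\infty(I;L^2)}+\nrm{\nabla u}_{L^2(I;\dot B^{-5/6}_{6,2})},\\
\nrm A_{\bS[I]}=\nrm{A_0}_{Y^1[I]}+\nrm{A_x}_{S^1[I]},\\
\dN[I]=N[I]\cap L^2(I;\dot H^{-1/2}),\qquad \cN[I]=N[I]\cap L^2(I;H^{-1/2}).
\end{gather*}
By interpolation and Bernstein's inequality, $\Str$ controls $\nabla u$ in $L^q\dot B^{1/q+4/p-2}_{p,2}$ for all $q,p\ge2$ with $\frac1q+\frac3{2p}\le\frac34$. These are the Strichartz norms of Corollary~\ref{c:conj}. All of these norms, except $\cN$, are compatible with scaling.

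\begin{proposition}[{\cite[Section 3]{OT2}}]\label{p:int}
The following hold uniformly in the interval $I$.
\begin{enumerate}
\item Multiplication by $1_I$ is bounded on $S$ and on $N$. For $t_0\in I$,
\begin{equation}\label{linfree}
\nrm u_{\So[I]}\lesssim\nrm{u[t_0]}+\nrm{\Box u}_{N[I]} .
\end{equation}
\item If $I$ is partitioned into intervals $I_n$, then $\nrm{1_Iv}_S^2\lesssim\sum_n\nrm{1_{I_n}v}_S^2$.
\end{enumerate}
\end{proposition}

Part (2) is needed only for the exact order of the $\So$ norm, and not for Theorem~\ref{t:simple} or Corollary~\ref{c:conj}. Extending $u$ outside $I$ by free waves, and $A_0$ by the Poisson semigroup, we obtain
\begin{equation}\label{intrinsic}
\begin{aligned}
\nrm u_{S^1[I]}&\approx\nrm u_{\So[I]}+\nrm{\Box u}_{L^2(I;\dot H^{-1/2})},\\
\nrm{A_0}_{Y^1[I]}&\approx\nrm{\nabla A_0}_{L^\infty(I;L^2)}+\nrm{\nabla A_0}_{L^2(I;\dot H^{1/2})}.
\end{aligned}
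\end{equation}
Both $S^1$ and $Y^1$ embed in $L^\infty L^4\cap L^2L^8$, and $L^{8/5}\subseteq\dot H^{-1/2}$. Hence
\begin{equation}\label{cubic}
\nrm{u_1u_2u_3}_{\dN}\lesssim\nrm{u_1u_2u_3}_{L^1L^2\cap L^2L^{8/5}}\lesssim\prod_{i}\nrm{u_i}_{S^1+Y^1}.
\end{equation}

\subsection{Known results}

\begin{theorem}\label{t:known}
\begin{enumerate}
\item {\rm\cite{KST}} A Coulomb solution with sufficiently small energy $\cE$ satisfies $\nrm A_{\bS[\R]}+\nrm\phi_{S^1}\lesssim\cE^{1/2}$.
\item {\rm\cite{KL}} There is a nondecreasing function $K$ such that every Coulomb solution with $A_x[0],\phi[0]\in C_c^\infty$ and energy $\cE$ satisfies $\nrm{(A_x,\phi)}_{S^1}\le K(\cE)$.
\item {\rm\cite[Section 5]{OT2}} If $(A,\phi)$ is a Coulomb solution on $I\ni0$ with $\nrm{(A_x,\phi)}_{S^1[I]}\le M$, then solutions $u$ of the linear magnetic wave equation satisfy
\[
\nrm u_{S^1[I]}\lesssim_M\nrm{u[0]}+\nrm{\Box_Au}_{\dN[I]} .
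\]
\item {\rm\cite[Section 5]{OT1}} Two smooth solutions whose data are gauge equivalent on a ball are gauge equivalent on its domain of dependence.
\item {\rm\cite{OT1,OT3}} Smooth Coulomb data with square integrable higher derivatives are dense among Coulomb data in $\mathcal H^1$, and their solutions are smooth. On compact time intervals the solution map is continuous from $\mathcal H^1$ to $Y^1\times S^1\times S^1$.
\end{enumerate}
\end{theorem}

We also use the multilinear estimates behind the small data theory. Fix a large absolute constant $C_0$, and let
\[
\Diff_Au=2i\sum_kP_{<k-C_0}A^\mu\,\partial_\mu P_ku .
\]
For a 1-form $j$, define the Coulomb 1-form $\mathbf A[j]$ by $\mathbf A_0=\Delta^{-1}j_0$, $\Box\mathbf A_x=\cP j_x$ and $\mathbf A_x[0]=0$.

\begin{proposition}[{\cite[Section 4]{KST}, \cite[Section 4]{OT2}}]\label{p:multi}
Let $A$ be a Coulomb 1-form. With all norms taken on $I=[0,1]$,
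\begin{align}
\nrm{\varphi\nabla u}_{L^2\dot H^{-1/2}}+\nrm{\cP(\varphi\nabla_xu)}_N&\lesssim\nrm\varphi_{S^1}\nrm u_{S^1},\label{bilin}\\
\nrm{2iA^\mu\partial_\mu u-i(\partial_tA_0)u-\Diff_Au}_{\dN}&\lesssim\nrm A_{\bS}\nrm u_{S^1},\label{rem}\\
\nrm{\Diff_{\mathbf A[\Im(\varphi\,\ud\bar\varphi)]}u}_{\dN}&\lesssim\nrm\varphi_{S^1}^2\nrm u_{S^1},\label{diff2}\\
\nrm{\Diff_{\mathbf A[|\varphi|^2A]}u}_{\dN}&\lesssim\nrm\varphi_{S^1}^2\nrm A_{\bS}\nrm u_{S^1}.\label{diff3}
\end{align}
\end{proposition}

\section{Fixed time estimates}\label{s:fixed}
From now until the end of Section~\ref{s:upper}, $(A,\phi)$ is a smooth Coulomb solution whose data satisfy \eqref{H} with $\delta\le\min\{E,\bar\delta\}$. Let $\kappa\in(0,1]$ be a small absolute constant, to be fixed in Section~\ref{s:models}, and set
\[
\lambda=(\delta E)^{1/4},\qquad T=\lceil\lambda/\kappa\rceil,\qquad\mu=\lambda/T .
\]
Then
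\begin{equation}\label{param}
\delta^{1/2}\le\lambda\le E^{1/2},\qquad T\approx1+\lambda\lesssim1+E^{1/4},\qquad \delta^{1/2}\lesssim\mu\le\kappa .
\end{equation}
For the bound $\delta^{1/2}\lesssim\mu$, note that either $T=1$ and $\mu=\lambda$, or $\mu\ge\kappa/2$. We rescale so that $r=T$.

\begin{proposition}\label{p:fixed}
At each time $|t|\le T$ we have the global bounds
\begin{equation}\label{glob}
\begin{gathered}
\nrm{(h,\nabla A_x,\nabla_xA_0)}_{L^2}+\nrm{(A,\phi)}_{L^4}\lesssim E^{1/2},\\
\nrm{\partial_tA_0}_{L^2}\lesssim E,\qquad\nrm{\nabla\phi}_{L^2}\lesssim E^{1/2}+E,
\end{gathered}
\end{equation}
and, for every unit ball $B$, the local bounds
\begin{equation}\label{loc}
\nrm h_{L^2(B)}+\nrm{(A,\phi)}_{L^4(B)}\lesssim\mu,\qquad\nrm{\partial_tA_0}_{L^2(B)}\lesssim\mu^2 .
\end{equation}
Moreover, there are an absolute constant $C$ and a function $H\ge0$ such that
\begin{equation}\label{pointwise}
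|\phi|\le C(H+\kappa),\qquad\nrm H_{L^4}^4\lesssim E .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cI$ denote convolution with $|x|^{-3}$, which maps $L^2\to L^4$ and $L^{4/3}\to L^2$. We have $\Delta A_j=\partial^kF_{kj}$, $\Delta A_0=-\partial^jF_{0j}$ and $|\nabla_x|\phi||\le|\D\phi|$. Together with \eqref{maxwell}, these give
\[
|A|+|\phi|\lesssim\cI h,\qquad|\partial_tA_0|\lesssim\cI|J|,\qquad|J|\lesssim h\,\cI h .
\]
The bounds \eqref{glob} follow, using also $\partial_tA_j=F_{0j}+\partial_jA_0$ and $\nabla\phi=\D\phi-iA\phi$.

For the remaining claims we return temporarily to the scale $r=1$, so that unit balls become balls $B_s$ of radius $s=1/T$. All constants in this computation are absolute. The local energy inequality gives, for $|t|\le1$ and every ball of radius $R\ge1$,
\[
\nrm{h(t)}_{L^2(B_R)}^2\lesssim\min\{\delta R^4,E\}.
\]
Write $\cI=\cI_0+\cI_\infty$, where $\cI_0$ has kernel $|x|^{-3}1_{|x|\le1}$, and put $H=\cI_0h$. Since $\nrm H_{L^4(B_1(x))}\lesssim\nrm h_{L^2(B_2(x))}$, we have
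\[
\nrm H_{L^4(B_1)}\lesssim\delta^{1/2},\qquad\nrm H_{L^4}^4\lesssim\delta E .
\]
Summing over dyadic $R\ge1$,
\[
\cI_\infty h\lesssim\sum_R\min\{\delta^{1/2}R,\;E^{1/2}R^{-1}\}\lesssim\lambda .
\]
Thus $|A|+|\phi|\lesssim H+\lambda$, and $\nrm{(A,\phi)}_{L^4(B_s)}\lesssim\delta^{1/2}+\lambda s$.

Next, $|J|\lesssim h(H+\lambda)$ and $\nrm J_{L^{4/3}}\lesssim E$. Hence $\nrm J_{L^1(B_R)}\lesssim\min\{\delta^{1/2}\lambda R^4,ER\}$, and
\[
\cI_\infty|J|\lesssim\sum_R\min\{\delta^{1/2}\lambda R,\;ER^{-2}\}\lesssim(\delta^{1/2}\lambda)^{2/3}E^{1/3}=\lambda^2 .
\]
Also $\cI_0|J|\lesssim\cI_0(hH)+\lambda H$, with $\nrm{\cI_0(hH)}_{L^2(B_1)}\lesssim\delta$. Therefore
\[
\nrm{\partial_tA_0}_{L^2(B_s)}\lesssim\delta+\lambda s\,\delta^{1/2}+\lambda^2s^2 .
\]
Since $\lambda s=\mu$ and $\delta^{1/2}\lesssim\mu\le\kappa$, scaling back gives \eqref{loc} and \eqref{pointwise}.
\end{proof}

These bounds already control the low frequencies.

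\begin{corollary}\label{c:low}
At each time $|t|\le T$,
\begin{align}
\nrm{P_{\le0}J}_{\dot H^{-1/2}}&\lesssim E^{5/6},\label{lowJ}\\
\nrm{P_{\le0}\Box\phi}_{\dot H^{-1/2}}&\lesssim E^{5/6}+\mu^{1/2}E^{5/4},\label{lowbox}\\
\nrm{P_{\le0}\nabla(A_x,\phi)}_{\dot B^{-5/6}_{6,2}}&\lesssim E^{1/2}+E^{3/4}.\label{lowStr}
\end{align}
\end{corollary}

\begin{proof}
With the supremum taken over unit balls, $\nrm{P_{\le0}G}_{L^\infty}\lesssim\sup_B\nrm G_{L^1(B)}$. Hence
\[
\nrm{P_{\le0}G}_{\dot H^{-1/2}}\lesssim\nrm{P_{\le0}G}_{L^{8/5}}\lesssim\nrm G_{L^{4/3}}^{5/6}\sup_B\nrm G_{L^1(B)}^{1/6}.
\]
For $G=J$ and $G=A^\mu\D_\mu\phi$, the two norms on the right are $O(E)$ and $O(1)$. For the other two terms in \eqref{boxphi} they are $O(E^{3/2})$ and $O(\mu^3)$. This proves \eqref{lowJ} and \eqref{lowbox}.

The bound \eqref{lowStr} for $A_x$ follows from Bernstein's inequality. For $\phi$, put $\Theta=E^{1/2}+E$. Since $\nrm{\nabla\phi}_{L^2(B)}\lesssim1$, we have $\nrm{P_k\nabla\phi}_{L^\infty}\lesssim1$ for $k\le1$. Thus $\nrm{P_k\nabla\phi}_{L^6}\lesssim\min\{2^{4k/3}\Theta,\Theta^{1/3}\}$, and
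\[
\sum_{k\le1}2^{-5k/3}\nrm{P_k\nabla\phi}_{L^6}^2\lesssim\min\{\Theta^2,\Theta^{3/2}\}\lesssim E+E^{3/2}.\qedhere
\]
\end{proof}

\section{Local Coulomb solutions}\label{s:models}
Fix one of the $2T$ unit intervals with integer endpoints in $[-T,T]$, and translate it to $I=[0,1]$. From here through Section~\ref{ss:unit}, space-time norms are taken on $I$. Our aim is to describe the solution near each site $\alpha\in\Z^4$ as a perturbation of a constant.

\begin{proposition}\label{p:models}
There are numbers $\sigma_\alpha\in[0,1]$ and $c_\alpha\in\mathbb C$, indexed by $\alpha\in\Z^4$, with
\[
\sum_\alpha\sigma_\alpha^2\lesssim E,\qquad|c_\alpha|\lesssim1,
\]
smooth Coulomb solutions $(A^\alpha,\phi^\alpha)$ with currents $J^\alpha$, and smooth functions $\psi^\alpha$, such that the following hold.
\begin{enumerate}
\item On $I\times B_3(\alpha)$ there is a smooth real function $\chi_\alpha$ with
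\[
A=A^\alpha-\ud\chi_\alpha,\qquad\phi=e^{i\chi_\alpha}(c_\alpha+\psi^\alpha),\qquad\Delta\chi_\alpha=0,\qquad J=J^\alpha .
\]
\item $\nrm{A^\alpha}_{\bS}+\nrm{\psi^\alpha}_{S^1}+\nrm{J^\alpha}_{L^2\dot H^{-1/2}}\lesssim\sigma_\alpha$.
\item The free Coulomb wave $V^\alpha$ with data $A^\alpha_x[0]$ is supported in $B_7(\alpha)$ for $t\in I$. Each of $\Box A^\alpha_x$ and $\Box_{V^\alpha}\psi^\alpha$ can be written as $G_\alpha+G'_\alpha$, where
\begin{equation}\label{split}
\nrm{G_\alpha}_{\dN}\lesssim\sigma_\alpha^2,\qquad\nrm{G'_\alpha}_{L^\infty L^2}\lesssim\sigma_\alpha .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
All balls are centered at $\alpha$, and $(a,e,f,g)$ denotes the data at the left endpoint of $I$. Put
\[
\eps_\alpha=\nrm{h(0)}_{L^2(B_8)},\qquad\beta_\alpha=\nrm f_{L^4(B_8)} .
\]
By Proposition~\ref{p:fixed}, $\eps_\alpha+\beta_\alpha\lesssim1$ and $\sum_\alpha\eps_\alpha^2\lesssim E$. We often omit the index $\alpha$ on $\eps,\beta,c,\sigma,\psi$.

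\pfstep{Step 1. Localization of the data}
This step is a variant of the excision procedure in \cite[Section 4]{OT1}. Its constants are absolute. Let $\zeta\in C_c^\infty(B_5)$ equal $1$ near $\overline{B_4}$. Let $\mathcal V$ be the Bogovski\u{\i} operator of the annulus $B_5\setminus\overline{B_4}$; see \cite{Bo} and \cite[Corollary 4.7]{OT1}. It inverts the divergence on functions of mean zero, preserves smoothness and support in the annulus, and maps $L^2$ to $H^1$. If $v$ is smooth and divergence free on $B_6$, then $\nabla_x\zeta\cdot v$ has mean zero. Hence
\[
\mathcal Cv=\zeta v-\mathcal V(\nabla_x\zeta\cdot v)
\]
is divergence free, belongs to $C_c^\infty(B_6)$ and equals $v$ on $B_4$. Moreover $\nrm{\mathcal Cv}_{H^s}\lesssim\nrm v_{H^s(B_6)}$ for $s=0,1$.

By the Hodge estimate \cite[Proposition 4.9]{OT1}, there is a smooth $\chi$ on $B_8$ such that $\check a=a-\ud\chi$ is divergence free and $\nrm{\check a}_{H^1(B_8)}\lesssim\nrm{\ud a}_{L^2(B_8)}\lesssim\eps$. Let $(\check f,\check g)=e^{i\chi}(f,g)$, and let $c$ be the mean of $\check f$ on $B_8$. Then $|c|\lesssim\beta$. By Poincar\'e's inequality,
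\[
\nrm{\check f-c}_{H^1(B_8)}\lesssim\nrm{(\nabla_x+i\check a)\check f}_{L^2(B_8)}+\nrm{\check a}_{L^4(B_8)}\beta\lesssim(1+\beta)\eps .
\]
Fix a real $\theta\in C_c^\infty(B_7)$ equal to $1$ on $B_6$, and define
\begin{gather*}
\tilde a=\mathcal C\check a,\qquad(\tilde f,\tilde g)=\theta(\check f,\check g),\qquad\tilde a_0=-\Delta^{-1}\Im(\tilde f\,\overline{\tilde g}),\\
\tilde e=\mathcal C(e+\nabla_x\tilde a_0)-\nabla_x\tilde a_0 .
\end{gather*}
The field $e+\nabla_x\tilde a_0$ is divergence free on $B_6$ by the Gauss equation, so $\tilde e$ is well defined. Also $\nrm{\tilde a_0}_{\dot H^1}\lesssim\beta\eps$. The set $(\tilde a,\tilde e,\tilde f,\tilde g)$ is Coulomb, satisfies the Gauss equation, and is gauge equivalent to $(a,e,f,g)$ on $B_4$.

Let $(A^\alpha,\phi^\alpha)$ be its solution. Then $A^\alpha_0(0)=\tilde a_0$, and
\[
A^\alpha_x[0]=\big(\tilde a,\,\mathcal C(e+\nabla_x\tilde a_0)\big),\qquad\phi^\alpha[0]=(\tilde f,\,\tilde g-i\tilde a_0\tilde f)
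\]
are smooth and supported in $B_6$ and $B_7$, respectively. In particular $V^\alpha$ has the stated support. Let $w$ be the real free wave with data $(\theta,0)$, and put $\psi=\phi^\alpha-cw$. We have
\begin{equation}\label{data}
\nrm{A^\alpha_x[0]}+\nrm{\psi[0]}\lesssim(1+\beta)^2\eps .
\end{equation}
Since $w=1$ on $I\times B_5$, Theorem~\ref{t:known}(4) gives statement (1). The function $\chi_\alpha$ is harmonic because both solutions are Coulomb.

\pfstep{Step 2. Stability of the constant solution}
As $w$ is real, the current of $(0,cw)$ vanishes. Thus
\[
J^\alpha=-\Im\big(cw\,\ud\bar\psi+\psi\,\ud\overline{\phi^\alpha}\big)+|\phi^\alpha|^2A^\alpha .
\]
Write $X=\nrm{A^\alpha}_{\bS}$, $Z=\nrm\psi_{S^1}$ and $\Phi=|c|+\nrm{\phi^\alpha}_{S^1}$. By \eqref{bilin}, \eqref{cubic} and H\"older's inequality,
\begin{equation}\label{Jalpha}
\nrm{J^\alpha}_{L^\infty L^{4/3}\cap L^2\dot H^{-1/2}}+\nrm{\cP J^\alpha_x}_N\lesssim\Phi Z+\Phi^2X .
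\end{equation}
By \eqref{boxA},
\[
\Box_{A^\alpha}\psi=-c\,\Box_{A^\alpha}w=-c\big(2i(A^\alpha)^\mu\partial_\mu w-i(\partial_tA_0^\alpha)w-(A^\alpha)^\mu A^\alpha_\mu w\big).
\]
This function is supported in $I\times B_8$, so
\begin{equation}\label{boxpsi}
\nrm{\Box_{A^\alpha}\psi}_{\dN}\lesssim\nrm{\Box_{A^\alpha}\psi}_{L^\infty L^2}\lesssim|c|(X+X^2).
\end{equation}

Let $\eps_0$ be a small absolute constant. Call $\alpha$ \emph{good} if $\eps_\alpha+\beta_\alpha\le\eps_0$, and \emph{bad} otherwise. At a good site Theorem~\ref{t:known}(1) gives $X+Z+\Phi\lesssim\eps_0$. We use \eqref{maxwell}, \eqref{linfree}, \eqref{intrinsic} and \eqref{Jalpha} for $A^\alpha$, and Theorem~\ref{t:known}(3) and \eqref{boxpsi} for $\psi$. With \eqref{data}, this yields
\[
X\lesssim\eps+\eps_0(X+Z),\qquad Z\lesssim\eps+\eps_0X ,
\]
with absolute constants. Fixing $\eps_0$ small enough, we get $X+Z\lesssim\eps$. We put $\sigma_\alpha=\eps_\alpha$ at good sites.

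At a bad site we put $\sigma_\alpha=1$. The energy of $(A^\alpha,\phi^\alpha)$ is $O(1)$, so Theorem~\ref{t:known}(2) gives $\nrm{(A^\alpha_x,\phi^\alpha)}_{S^1}\lesssim1$. The energy also controls $A^\alpha$ in $L^\infty L^4$. By \eqref{bilin} and H\"older's inequality, $J^\alpha$ is therefore $O(1)$ in $L^\infty L^{4/3}\cap L^2\dot H^{-1/2}$, and so $\nrm{A^\alpha_0}_{Y^1}\lesssim1$.

In both cases $\Phi\lesssim1$ and $X+Z\lesssim\sigma$. With \eqref{Jalpha}, this proves (2).

It remains to count the bad sites. By \eqref{pointwise}, $\beta_\alpha\le C'(\nrm H_{L^4(B_8)}+\kappa)$ with $C'$ absolute. We now fix $\kappa$ so that $C'\kappa\le\eps_0/2$. Every bad site then has $\eps_\alpha^2+\nrm H_{L^4(B_8(\alpha))}^4\gtrsim1$, so there are $O(E)$ of them. Hence $\sum_\alpha\sigma_\alpha^2\lesssim E$.

\pfstep{Step 3. Splitting of the source terms}
Put $y=\Im(\bar c\psi)$. The part of $-\Im(\phi^\alpha\nabla_x\overline{\phi^\alpha})$ which is linear in $\psi$ equals
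\[
w\nabla_xy-y\nabla_xw=\nabla_x(wy)-2y\nabla_xw .
\]
The gradient is removed by $\cP$. So $\Box A^\alpha_x=G+G'$, where
\begin{align*}
G&=\cP\big(-\Im(\psi\nabla_x\bar\psi)+|\psi|^2A^\alpha_x\big),\\
G'&=\cP\big(-2y\nabla_xw+(|c|^2w^2+2w\Re(\bar c\psi))A^\alpha_x\big).
\end{align*}
The bounds \eqref{split} follow from (2), \eqref{bilin}, \eqref{cubic} and H\"older's inequality.

For the scalar field take $G'=\Box_{A^\alpha}\psi$, which is acceptable by \eqref{boxpsi}, and $G=(\Box_{V^\alpha}-\Box_{A^\alpha})\psi$. The 1-form $A^\alpha-V^\alpha=\mathbf A[J^\alpha]$ is Coulomb and has $\bS$ norm $O(\sigma)$. By \eqref{boxA}, \eqref{rem} and \eqref{cubic},
\[
\nrm{G+\Diff_{\mathbf A[J^\alpha]}\psi}_{\dN}\lesssim\sigma^2 .
\]
The term $|\phi^\alpha|^2A^\alpha$ of $J^\alpha$ contributes $O(\sigma^2)$ to $\Diff_{\mathbf A[J^\alpha]}\psi$, by \eqref{diff3}. For the other term, consider the real quadratic map
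\[
q(\varphi)=\Diff_{\mathbf A[\Im(\varphi\,\ud\bar\varphi)]}\psi .
\]
By \eqref{diff2} and polarization, its symmetric bilinear form maps $S^1\times S^1\to\dN$ with norm $O(Z)$. Since $q(cw)=0$, we obtain $\nrm{q(cw+\psi)}_{\dN}\lesssim(|c|+Z)Z^2\lesssim\sigma^2$. This proves (3).
\end{proof}

We also record the bounds for the gauge transformations. Define
\[
p_\alpha(t)=\sigma_\alpha+\nrm{A(t)}_{L^4(B_3(\alpha))},\qquad q_\alpha(t)=\sigma_\alpha+\nrm{\partial_tA_0(t)}_{L^2(B_3(\alpha))} .
\]
Proposition~\ref{p:fixed} gives, uniformly in $t\in I$,
\begin{equation}\label{pq}
p_\alpha+q_\alpha\lesssim1,\qquad\nrm p_{\ell^4}\lesssim E^{1/2},\qquad\nrm q_{\ell^2}\lesssim E^{1/2}+E .
\end{equation}
The functions $\nabla\chi_\alpha=A^\alpha-A$ and $\partial_t^2\chi_\alpha=\partial_tA_0^\alpha-\partial_tA_0$ are harmonic in $x$ on $B_3(\alpha)$. Hence
\begin{equation}\label{chi}
|\nabla\chi_\alpha|+|\nabla_x\nabla\chi_\alpha|\lesssim p_\alpha,\qquad|\partial_t^2\chi_\alpha|+|\nabla_x\partial_t^2\chi_\alpha|\lesssim q_\alpha\qquad\text{on }I\times B_2(\alpha).
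\end{equation}

\section{A priori bounds in the global Coulomb gauge}\label{s:upper}
For $X\in\{\Str,\So,S^1\}$, let $\fM_X(E,\delta)$ be the supremum of
\[
\nrm{A_0}_{Y^1[-r,r]}+\nrm{(A_x,\phi)}_{X[-r,r]}
\]
over all $r>0$ and all Coulomb data in $\mathcal H^1$ satisfying \eqref{H}.

\begin{theorem}[Sharp bound at the concentration scale, complete version]\label{t:full}
For $0<\delta\le\min\{E,\bar\delta\}$ we have
\begin{align}
\fM_{\Str}(E,\delta)&\approx E^{1/2}+E,\label{M1}\\
\fM_{\So}(E,\delta)&\approx E^{1/2}+E+\delta^{1/8}E^{9/8},\label{M2}\\
\fM_{S^1}(E,\delta)&\approx E^{1/2}+E+\delta^{1/8}E^{11/8}.\label{M3}
\end{align}
The constants in the upper bounds depend only on $\bar\delta$. The constants in the lower bounds are absolute, and these bounds are attained by smooth, spherically symmetric data.
\end{theorem}

Theorem~\ref{t:simple} is \eqref{M3}. For $E\ge1$, the right sides of \eqref{M2} and \eqref{M3} are comparable to $E(1+(\delta E)^{1/8})$ and $E(1+(\delta E^3)^{1/8})$, which gives Corollary~\ref{c:conj}. In this section we prove the upper bounds.

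\subsection{Summation of the local solutions}
We keep the interval $I=[0,1]$ of Section~\ref{s:models}. A \emph{cutoff family} is a family $(m_\alpha)_{\alpha\in\Z^4}$ of smooth functions, bounded in $C^2(I\times\R^4)$, with $m_\alpha$ supported in $I\times B_2(\alpha)$. The next two lemmas are proved in Section~\ref{s:lemmas}.

\begin{lemma}\label{l:cut}
Let $(m_\alpha)$ be a cutoff family.
\begin{enumerate}
\item If $W=H^{-1/2}$ or $W=B^{-5/6}_{6,2}$, then $\nrm{\sum_\alpha m_\alpha(t)v_\alpha}_W^2\lesssim\sum_\alpha\nrm{v_\alpha}_W^2$ for $t\in I$.
\item $\nrm{m_\alpha G}_{\cN}\lesssim\nrm G_{\cN}$, uniformly in $\alpha$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:lin}
Let $V$ be a smooth free Coulomb wave with $\nrm{V[0]}\lesssim1$. For smooth $u$ with compact support in $I\times\R^4$,
\[
\nrm u_{\So}\lesssim\nrm{u[0]}+\nrm{\Box_Vu}_{\cN} .
\]
\end{lemma}

For $\Gamma\subseteq\Z^4$ write $\sigma_\Gamma^2=\sum_{\alpha\in\Gamma}\sigma_\alpha^2$. If $G_\alpha,G'_\alpha$ satisfy \eqref{split}, then
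\begin{equation}\label{sumG}
\Big\Vert\sum_{\alpha\in\Gamma}m_\alpha(G_\alpha+G'_\alpha)\Big\Vert_{\cN}\lesssim\sigma_\Gamma^2+\sigma_\Gamma .
\end{equation}
Indeed, the terms $m_\alpha G_\alpha$ are summed by the triangle inequality and Lemma~\ref{l:cut}(2). The terms $m_\alpha G_\alpha'$ have boundedly overlapping supports, and are summed in $L^\infty L^2\subseteq\cN$.

\begin{proposition}\label{p:sum}
For every cutoff family, $\nrm{\sum_\alpha m_\alpha\psi^\alpha}_{\So}\lesssim E^{1/2}+E$.
\end{proposition}

\begin{proof}
Write $u_\Gamma=\sum_{\alpha\in\Gamma}m_\alpha\psi^\alpha$. Suppose first that $\Gamma$ is finite, lies in one coset of $20\Z^4$, and has $\sigma_\Gamma^2\le2$. The waves $V^\alpha$, $\alpha\in\Gamma$, have disjoint supports on $I$. So $V=\sum_{\alpha\in\Gamma}V^\alpha$ is a free Coulomb wave with $\nrm{V[0]}\lesssim1$, and $V=V^\alpha$ near the support of $m_\alpha$. Therefore
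\[
\Box_Vu_\Gamma=\sum_{\alpha\in\Gamma}m_\alpha\Box_{V^\alpha}\psi^\alpha+\sum_{\alpha\in\Gamma}\Big(2\partial^\mu m_\alpha\,\partial_\mu\psi^\alpha+(\Box m_\alpha+2iV^\alpha\cdot\nabla_xm_\alpha)\psi^\alpha\Big).
\]
The first sum is $O(\sigma_\Gamma)$ in $\cN$, by Proposition~\ref{p:models}(3) and \eqref{sumG}. The terms of the second sum have disjoint supports and are $O(\sigma_\alpha)$ in $L^\infty L^2$. Since also $\nrm{u_\Gamma[0]}\lesssim\sigma_\Gamma$, Lemma~\ref{l:lin} gives $\nrm{u_\Gamma}_{\So}\lesssim\sigma_\Gamma$.

Since $\sigma_\alpha\le1$, any finite $\Gamma$ splits into $O(1+\sigma_\Gamma^2)$ sets of this type. To see this, within each coset add sites to a group until the sum of their $\sigma_\alpha^2$ reaches $1$, and then start a new group. The triangle and Cauchy-Schwarz inequalities give
\[
\nrm{u_\Gamma}_{\So}\lesssim(1+\sigma_\Gamma^2)^{1/2}\sigma_\Gamma .
\]
As $\sum_\alpha\sigma_\alpha^2\lesssim E$, the full series converges in $\So$ and obeys the claimed bound.
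\end{proof}

\subsection{Estimates on a unit time interval}\label{ss:unit}

\begin{proposition}\label{p:unit}
On $I$ we have
\begin{align}
\nrm{(A_x,\phi)}_{\So}+\nrm{\Box\phi}_{L^2H^{-1/2}}&\lesssim E^{1/2}+E,\label{unit1}\\
\nrm J_{L^2H^{-1/2}}+\nrm{\nabla(A_x,\phi)}_{L^2B^{-5/6}_{6,2}}&\lesssim E^{1/2}.\label{unit2}
\end{align}
\end{proposition}

\begin{proof}
Let $\eta_\alpha=\eta(\cdot-\alpha)$ be a partition of unity on $\R^4$ with $\eta\in C_c^\infty(B_2(0))$. Put $m_\alpha=\eta_\alpha e^{i\chi_\alpha}$. By \eqref{pq} and \eqref{chi}, both $(\eta_\alpha)$ and $(m_\alpha)$ are cutoff families.

\pfstep{Step 1. The connection}
By Proposition~\ref{p:models}(1),
\[
\Box A_x=\sum_\alpha\eta_\alpha\Box A^\alpha_x+\sum_\alpha\eta_\alpha\nabla_x\partial_t^2\chi_\alpha .
\]
The first sum is $O(E^{1/2}+E)$ in $\cN$, by \eqref{sumG}. The second is $O(E^{1/2}+E)$ in $L^\infty L^2$, by \eqref{pq} and \eqref{chi}. Now \eqref{linfree} and \eqref{glob} give \eqref{unit1} for $A_x$.

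\pfstep{Step 2. The scalar field}
We have $\phi=\phi'+\phi''$, where
\[
\phi'=\sum_\alpha m_\alpha\psi^\alpha,\qquad\phi''=\sum_\alpha c_\alpha m_\alpha .
\]
Proposition~\ref{p:sum} bounds $\phi'$ in $\So$. Moreover,
\[
\Box\phi'=\sum_\alpha m_\alpha\Box\psi^\alpha+\sum_\alpha[\Box,m_\alpha]\psi^\alpha .
\]
The first sum is $O(E^{1/2})$ in $L^2H^{-1/2}$, by Lemma~\ref{l:cut}(1). The second is $O(E^{1/2})$ in $L^\infty L^2$.

The numbers $c_\alpha$ need not be square summable, so we must avoid differentiating $\eta_\alpha$ in $\phi''$. We subtract $\Box\phi'$ from the identity $\Box\phi=\sum_\alpha\eta_\alpha\Box(e^{i\chi_\alpha}(c_\alpha+\psi^\alpha))$, and obtain
\[
\Box\phi''=\sum_\alpha\Big(c_\alpha\eta_\alpha\Box e^{i\chi_\alpha}-[\Box,\eta_\alpha](e^{i\chi_\alpha}\psi^\alpha)\Big).
\]
By \eqref{chi}, the term with index $\alpha$ has $L^2_x$ norm $O(q_\alpha+p_\alpha^2+\sigma_\alpha)$. Hence \eqref{pq} gives $\nrm{\Box\phi''}_{L^\infty L^2}\lesssim E^{1/2}+E$. Also $\nrm{\phi''[0]}\le\nrm{\phi[0]}+\nrm{\phi'[0]}\lesssim E^{1/2}+E$. An application of \eqref{linfree} to $\phi''$ completes the proof of \eqref{unit1}.

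\pfstep{Step 3. The current and the Strichartz norm}
We have
\begin{gather*}
J=\sum_\alpha\eta_\alpha J^\alpha,\qquad\nabla A_x=\sum_\alpha\eta_\alpha\nabla A^\alpha_x-\sum_\alpha\eta_\alpha\nabla\nabla_x\chi_\alpha,\\
\nabla\phi=\sum_\alpha m_\alpha\nabla\psi^\alpha+i\sum_\alpha m_\alpha(c_\alpha+\psi^\alpha)\nabla\chi_\alpha .
\end{gather*}
The first sum in each formula satisfies the bound in \eqref{unit2}, by Lemma~\ref{l:cut}(1), Proposition~\ref{p:models}(2) and \eqref{Semb}. At each time, the two remaining sums have $L^4_x$ norm $\lesssim\nrm p_{\ell^4}\lesssim E^{1/2}$. This suffices, since $L^4\subseteq B^{-5/6}_{6,2}$ by Bernstein's inequality.
\end{proof}

\subsection{Proof of the upper bounds}
By Theorem~\ref{t:known}(5) it suffices to treat smooth solutions; the approximation at most doubles $E$, $\delta$ and $\bar\delta$. We normalize $r=T$ as in Section~\ref{s:fixed}. Norms are now taken on $[-T,T]$. We apply Proposition~\ref{p:unit} on each of the $2T$ unit intervals, and Corollary~\ref{c:low} to the low frequencies.

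Since $T^{1/2}\lesssim1+E^{1/8}$ and $\frac18+\frac56<1$, the bounds \eqref{unit2}, \eqref{lowJ} and \eqref{lowStr} give
\[
\nrm J_{L^2\dot H^{-1/2}}+\nrm{\nabla(A_x,\phi)}_{L^2\dot B^{-5/6}_{6,2}}\lesssim T^{1/2}(E^{1/2}+E^{5/6})\lesssim E^{1/2}+E .
\]
By \eqref{maxwell}, \eqref{intrinsic} and \eqref{glob}, it follows that
\begin{equation}\label{up1}
\nrm{A_0}_{Y^1}+\nrm{(A_x,\phi)}_{\Str}+\nrm{\Box A_x}_{L^2\dot H^{-1/2}}\lesssim E^{1/2}+E .
\end{equation}
This proves the upper bound in \eqref{M1}.

Next, \eqref{unit1} and the triangle inequality give
\begin{equation}\label{up2}
\nrm{(A_x,\phi)}_{\So}\lesssim(1+\lambda)(E^{1/2}+E).
\end{equation}
From \eqref{unit1}, \eqref{lowbox} and $T\mu=\lambda$ we get
\begin{equation}\label{up3}
\nrm{\Box\phi}_{L^2\dot H^{-1/2}}\lesssim(1+\lambda)^{1/2}(E^{1/2}+E)+\lambda^{1/2}E^{5/4}.
\end{equation}
Since $\lambda\le E^{1/2}$, we have $\lambda E^{1/2}\le E$ and $\lambda E\le\lambda^{1/2}E^{5/4}=\delta^{1/8}E^{11/8}$. Thus \eqref{up1}, \eqref{up2}, \eqref{up3} and \eqref{intrinsic} prove the upper bound in \eqref{M3}. The bound \eqref{up2} also gives the positive half of Corollary~\ref{c:conj}(2).

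Finally, Proposition~\ref{p:int}(2) improves the factor $1+\lambda$ in \eqref{up2} to $(1+\lambda)^{1/2}$. Since $\lambda^{1/2}E^{1/2}\le E^{3/4}$ and $\lambda^{1/2}E=\delta^{1/8}E^{9/8}$, the upper bound in \eqref{M2} follows. \qed

\section{Sharpness}\label{s:lower}
Here we prove the lower bounds in Theorem~\ref{t:full}, for all $0<\delta\le E$ and with absolute constants. If $E$ is bounded by an absolute constant, all three right sides are $O(E^{1/2})$. It is then enough to take data $(0,0,f,0)$ of energy $E$, with $f\in C_c^\infty$ real and radial, and to choose $r$ so small that \eqref{H} holds. So we assume that $E$ is large.

\pfstep{Step 1. A charged shell}
Let $\nu\in(0,\frac14]$ be a small constant and $M$ a large parameter, and write $\rho=|x|$. Choose real radial functions $\theta,b\in C_c^\infty$ such that $\theta=1$ on $B_1$, $\theta$ is supported in $B_2$, $b$ is supported in $\{3<\rho<3+\nu\}$, and $\int b^2=2\pi^2$. Set
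\[
a=0,\qquad f=M\theta+M^{1/2}b,\qquad g=-iM^{1/2}b,\qquad e=\Big(\frac M{2\pi^2\rho^3}\int_{B_\rho}b^2\Big)\ud\rho .
\]
The Gauss equation holds, because $\Im(f\bar g)=Mb^2$. The radial component of $e$ vanishes for $\rho\le3$, is at most $M\rho^{-3}$ everywhere, and equals $M\rho^{-3}$ for $\rho\ge3+\nu$.

The total energy and the supremum of the energy density are at most $C_1M^2+C_\nu M$, with $C_1$ independent of $\nu$. We take $M$ large in terms of $\nu$, so that both are at most $2C_1M^2$.

\pfstep{Step 2. The solution inside the shell}
The solution is smooth, and by uniqueness it is invariant under $O(4)$. A smooth radial divergence free field vanishes, so $A_x=0$ and $F_{0\rho}=-\partial_\rho A_0$. Since $A_0(t)\in L^4$,
\[
\omega(t):=A_0(t,0)=\int_0^\infty F_{0\rho}(t,\rho)\,\ud\rho .
\]
Let $|t|\le\nu$, and apply Theorem~\ref{t:known}(4). In $\{\rho<3-|t|\}$ the solution is gauge equivalent to $(0,Mw)$, where $w$ is the real free wave with data $(\theta,0)$. So $F=0$ there. In $\{\rho>3+\nu+|t|\}$ it is locally gauge equivalent to the static solution with $\phi=0$ and $F_{0\rho}=M\rho^{-3}$. On the remaining shell we use the Cauchy-Schwarz inequality and conservation of energy. This gives
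\[
\omega(t)\ge\int_{3+2\nu}^\infty M\rho^{-3}\,\ud\rho-C\nu^{1/2}M\ge\frac M{25}-C\nu^{1/2}M ,
\]
with $C$ independent of $\nu$. Fix $\nu$ so that $\omega(t)\ge M/50$.

On $\{|t|\le\nu,\ \rho\le\frac12\}$ we have $w=1$. Hence in this set $A=\omega(t)\,\ud t$ and $\D\phi=0$, and so
\[
\phi=\Psi(t):=M\exp\Big(-i\int_0^t\omega\Big),\qquad\partial_t\phi=-i\omega\Psi,\qquad\Box\phi=(\omega^2+i\omega')\Psi .
\]
As $\omega$ is real, we conclude that in this set
\begin{equation}\label{cavity}
|\partial_t\phi|\ge M^2/50,\qquad|\Box\phi|\ge M^3/2500 .
\end{equation}

\pfstep{Step 3. The Strichartz and high modulation norms}
Take
\[
M=c_0E^{1/2},\qquad r=\nu(\delta/E)^{1/4}\le\nu .
\]
If the absolute constant $c_0$ is small, the energy is at most $E$, and each ball of radius $r$ has energy at most $\delta/2$. So \eqref{H} holds. When $\delta=\delta_0(E)$, we also have $r\le r_c$.

By \eqref{cavity}, $\nrm{\partial_t\phi(0)}_{L^2}\gtrsim M^2\approx E$. This proves the lower bound in \eqref{M1}, and it accounts for the terms $E^{1/2}+E$ in \eqref{M2} and \eqref{M3}.

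Fix $\varphi\in C_c^\infty(B_{1/2})$ with $\int\varphi=1$. Since $\Box\phi(t)$ is constant on $B_{1/2}$, pairing it with $\varphi$ gives $\nrm{\Box\phi(t)}_{\dot H^{-1/2}}\gtrsim M^3$ for $|t|\le r$. Hence
\[
\nrm{\Box\phi}_{L^2([-r,r];\dot H^{-1/2})}\gtrsim r^{1/2}M^3\approx\delta^{1/8}E^{11/8},
\]
which proves the lower bound in \eqref{M3}.

\pfstep{Step 4. The $\So$ norm}
Note that $Mr\approx(\delta E)^{1/4}$. It remains to show that
\begin{equation}\label{lowerSo}
\nrm\phi_{\So[-r,r]}\gtrsim M^2(Mr)^{1/2},
\end{equation}
and by Step 3 we may assume that $Mr\ge200$. Let $v=1_{[-r,r]}\partial_t\phi$ and $y(t)=\int v(t)\varphi\,\ud x$. Then $y=\Psi'$ on $[-r,r]$. We claim that
\begin{equation}\label{transl}
\nrm{y(\cdot+s)-y}_{L^2[-1,0]}\lesssim s^{1/2}\nrm v_S\qquad\text{for }0<s\le1 .
\end{equation}

To prove this, decompose $P_kv$ according to its time frequency $\tau$. By \eqref{Semb}, the part with $|\tau|\lesssim2^k$ has a time derivative of size $O(2^k\nrm v_S)$ in $L^\infty L^2$. The part with $|\tau|\approx2^j\gg2^k$ has modulation about $2^j$, so it is $O(2^{-j/2}\nrm v_S)$ in $L^2L^2$. Since $\sum_j\min\{1,2^js\}2^{-j/2}\lesssim s^{1/2}$, we get
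\[
\nrm{P_kv(\cdot+s)-P_kv}_{L^2([-1,0];L^2)}\lesssim(2^ks+s^{1/2})\nrm v_S .
\]
Pairing with $\varphi$ and summing in $k$ gives \eqref{transl}, because $\sum_k(1+2^k)\nrm{P_k\varphi}_{L^2}<\infty$.

Now let $s_0=200/M\le r$. For $t\in[-r,0]$ we have $|y(t)|\ge M^2/50$, whereas
\[
\Big|\frac1{s_0}\int_0^{s_0}y(t+s)\,\ud s\Big|=\frac{|\Psi(t+s_0)-\Psi(t)|}{s_0}\le\frac{M^2}{100}.
\]
Averaging \eqref{transl} over $0<s<s_0$ therefore gives $M^2r^{1/2}\lesssim s_0^{1/2}\nrm v_S$. This is \eqref{lowerSo}, and the lower bound in \eqref{M2} follows. \qed

\section{Proof of the cutoff and linear estimates}\label{s:lemmas}

\begin{proof}[Proof of Lemma~\ref{l:cut}]
(1) Fix $t$ and $2\le p<\infty$, and consider the map $(v_\alpha)\mapsto\sum_\alpha m_\alpha(t)v_\alpha$. Since the supports have bounded overlap, it is bounded from $\ell^p(L^p)$ to $L^p$. It is also bounded from $\ell^p(W^{-1,p})$ to $W^{-1,p}$, by duality with the estimate
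\[
\sum_\alpha\nrm{m_\alpha(t)\varphi}_{W^{1,p'}}^{p'}\lesssim\nrm\varphi_{W^{1,p'}}^{p'} .
\]
In both bounds we may replace $\ell^p$ by $\ell^2$. Real interpolation with second index $2$ shows that the map is bounded from $\ell^2(B^s_{p,2})$ to $B^s_{p,2}$ for $-1<s<0$. Take $(s,p)=(-\frac12,2)$ and $(-\frac56,6)$.

(2) The bound in $L^2H^{-1/2}$ follows from (1). For the $N$ norm, extend $G$ by zero outside $I$, using Proposition~\ref{p:int}(1). Extend $m=m_\alpha$ to a Lipschitz function on $\R^{1+4}$ supported in $-1\le t\le2$. We first show that
\begin{equation}\label{Nstar}
\nrm{nU}_{N_*}\lesssim\big(\nrm n_{L^\infty L^\infty}+\nrm n_{L^2L^\infty}+\nrm{\nabla n}_{L^2L^\infty}\big)\nrm U_{N_*}.
\end{equation}
Normalize the bracket to be $1$. The estimate is clear for $U\in L^1L^2$. So suppose that $U$ has modulation about $2^j$, and let $n'$ be a smooth truncation of $n$ to space-time frequencies at most $2^{j-5}$. Then $n'U$ still has modulation about $2^j$, and
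\[
\nrm{n'U}_{X_1^{0,-1/2}}\lesssim2^{-j/2}\nrm U_{L^2L^2}.
\]
On the other hand, $\nrm{n-n'}_{L^2L^\infty}\lesssim\min\{1,2^{-j}\}\le2^{-j/2}$. Hence $(n-n')U$ satisfies the same bound in $L^1L^2$. Summing in $j$ proves \eqref{Nstar}.

Now write
\[
mG=mP_{\le0}G+\sum_{k>0}(P_{>k-5}m)P_kG+\sum_{k>0}(P_{\le k-5}m)P_kG .
\]
We have $\nrm{P_{>k-5}m}_{L^\infty L^\infty}\lesssim2^{-k}$ and $\nrm{P_kG}_{L^2L^2}\lesssim2^{k/2}\nrm G_{\cN}$ for $k>0$. So the first two terms are $O(\nrm G_{\cN})$ in $L^2L^2$. They vanish for $t\notin I$, and hence obey the same bound in $L^1L^2\subseteq N$. In the last sum, the term with index $k$ has frequency about $2^k$. By \eqref{Nstar}, its $N_*$ norm is $O(\nrm{P_kG}_{N_*})$. Square summation in $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lin}]
Let $G=\Box_Vu$, and solve $\Box v=P_{\le0}G$ with $v[0]=0$. By \eqref{linfree},
\[
\nrm v_{\So}\lesssim\nrm{P_{\le0}G}_{L^1L^2}\lesssim\nrm G_{\cN}.
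\]
Since $v(0)=0$ and $|I|=1$, both $v$ and $\nabla v$ satisfy this bound in $L^\infty L^2$. They have frequency $O(1)$, so they also satisfy it in $L^\infty L^p$ for all $2\le p\le\infty$. We have
\[
\Box_V(u-v)=P_{>0}G-2iV\cdot\nabla_xv+|V|^2v .
\]
The first term is $O(\nrm G_{\cN})$ in $\dN$. Since $\nrm V_{L^\infty L^4}\lesssim1$, the other two are $O(\nrm G_{\cN})$ in $L^\infty(L^2\cap L^{8/5})\subseteq\dN$. We apply Theorem~\ref{t:known}(3) to the solution $(V,0)$, whose $S^1$ norm is $O(1)$. This gives $\nrm{u-v}_{S^1}\lesssim\nrm{u[0]}+\nrm G_{\cN}$, and the lemma follows.
\end{proof}

\end{document}
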